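\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[numbers]{natbib}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\red}{\twoheadrightarrow}
\newcommand{\step}{\mathrel{\triangleright}}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\down}[1]{\lfloor #1\rfloor}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\tm}[1]{\langle #1\rangle}
\newcommand{\as}[1]{\mathsf{#1}}
\newcommand{\Just}{\mathfrak{J}}
\newcommand{\Std}{\mathfrak{N}}
\newcommand{\Ar}{\mathbf{A}}
\newcommand{\run}{\mathrm{run}}
\newcommand{\letin}[2]{\mathrm{let}\ #1=#2\ \mathrm{in}\ }

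\title{Proof-Theoretic Validity Is Not Axiomatisable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  I show that first-order logical validity in Prawitz's sense, with computable reductions that are the same for every atomic base, is not axiomatisable: true arithmetic is many-one reducible to it.
  In particular, Prawitz's completeness conjecture fails for predicate logic, and one schematic reduction beyond the standard ones is enough to make it fail.
  Over extensible bases of production rules, validity based on elimination rules is not axiomatisable either.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Proof-theoretic semantics sets out to justify the laws of logic from the rules that give the logical constants their meaning.
In the definition of \citet{prawitz73}, these are the introduction rules.
An argument comes with effective reductions, and it is valid over a base of atomic rules if the reductions bring it, hereditarily, into introduction form.
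It is logically valid if the same reductions do so over every base.
Prawitz conjectured that no inference of predicate logic can be justified in this way beyond those that Gentzen's intuitionistic rules already yield \citep[p.~246]{prawitz73}, \citep[p.~270]{prawitz14}.
\citet{dummett} developed a related \emph{verificationist} procedure, together with a \emph{pragmatist} one that starts from the elimination rules.

The positive results come mostly from the side of the eliminations.
\citet{oliveira} proved that a version of Dummett's pragmatist procedure yields exactly propositional intuitionistic logic.
\citet{sandqvist15} obtained completeness with an elimination clause for disjunction and atomic rules that discharge assumptions, and \citet{gheorghiupym} extended this to the quantifiers.

On the side of the introductions there are well-known counterexamples \citep{sandqvist09,piecha15,goldfarb,piecha19}.
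They mainly concern semantics in which the reductions are suppressed, and they do not transfer automatically to Prawitz's definition.
\citet{piccolomini} did give effective, base-independent reductions for the atomic instances of an underivable rule, for bases that may be extended.
He also reports incompleteness results for fixed bases, partly joint with Prawitz.
These counterexamples are propositional, and they leave room for repair.
One may hope to add the missing principles to the calculus, and the propositional logics of the simplified semantics have indeed largely been identified \citep{stafford,sps}.
Or one may hope to exclude the counterexamples, by asking for schematic reductions and for closure under substitution.

In this paper, I show that for predicate logic there is no such repair.
The logically valid sentences do not form an arithmetical set, so no formal system is sound and complete for them (Theorem~\ref{thm:main}).
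This holds whether or not bases may be extended, and absurdity is not needed.
It still holds if only finite orthogonal systems of rewrite schemes are admitted as reductions and all substitution instances are required to be valid.
Over finite bases validity is exactly as complex as true arithmetic, and over arbitrary fixed bases it is $\Pi^1_1$-complete (Theorem~\ref{thm:complexity}).
Over extensible bases of production rules, implication and the universal quantifier suffice, and the result carries over to the elimination-based validity of \citet{prawitz07} and \citet{psh15} (Theorem~\ref{thm:pragmatist}).
Throughout, ``effective'' is read as ``computable''.

That this reading endangers completeness is an old insight, due to \citet{kreisel}.
\citet{plisko77,plisko84} and \citet{mccarty} used Tennenbaum's theorem to prove that predicate logics of realisability and constructive validity are not arithmetical, and I borrow that idea in Section~\ref{sec:arithmetic}.
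Their results do not apply here.
A realiser is handed a program for its input, and it may rely on absurdity having no realisers.
A logically valid argument is fixed before the base, and before the further reductions that make its premisses valid.
It is handed no description of either, and it must work even over a base that derives every atom.
The main step below (Theorem~\ref{thm:search}) is the construction of such arguments.
They carry out a blind proof search, and computability enters only in the proof that the search succeeds.

\section{Preliminaries}\label{sec:preliminaries}
This section fixes notation and collects two standard tools.

\subsection{Terminology and notation}\label{sec:terminology}
\paragraph{The language.}
Formulas of a first-order language are built from atoms with $\to$, $\wedge$, $\vee$, $\forall$ and $\exists$.
Vacuous quantification is allowed, $=$ is an ordinary predicate, and $\bot$ is an atom that will play no role.
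For convenience, every language contains a constant $0$, a unary function symbol $s$ and a propositional letter $q$.
These have no fixed meaning, and there may be closed terms other than the numerals $\bar n=s^n0$.
\emph{I write $\lnot A$ for $A\to q$.}
If $\Gamma$ is a list $A_1,\dots,A_r$, then $\Gamma\to B$ is $A_1\to\cdots\to A_r\to B$, bracketed to the right.

\paragraph{Arguments.}
An \emph{argument} is a finite tree of formulas whose steps are arbitrary inferences, which may discharge assumptions and bind variables.
Each step is labelled with the name of a rule and with any terms that it instantiates.
An argument is \emph{closed} if it has no open assumptions and no free variables.
I use the usual linear notation, with sans-serif letters for assumptions.
Thus $\lambda\as x.d$ and $d\,e$ stand for $\to$I and $\to$E, $\Lambda v.d$ and $d\,t$ for $\forall$I and $\forall$E, and $\iota_0d$, $\iota_1d$ and $\mathrm{case}(d;\as x.e_0;\as x.e_1)$ for $\vee$I and $\vee$E.

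\paragraph{Bases.}
A \emph{base} $S$ consists of a decidable language and a set of production rules $a_1,\dots,a_m/a$ between atoms, where $m\geq0$.
A rule with variables stands for all its instances.
One label is reserved for \emph{atomic steps}, which lead from atoms to an atom.
An \emph{$S$-derivation} is a closed argument made of atomic steps that are instances of rules of $S$.

\subsection{Reductions and related notions}\label{sec:reductions}
\begin{definition}\label{def:justification}
  A \emph{justification} $J$ is a set of pairs $d\step d'$ of arguments, closed under substitution for free variables and open assumptions.
  In each pair, $d$ ends neither with an introduction nor with an atomic step, and $d'$ has the same conclusion as $d$ and no new open assumptions or free variables.
  I write $d\red e$ if $e$ results from $d$ by zero or more replacements of subarguments according to $J$.

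  The justification is \emph{effective} if it is recursively enumerable (r.e.).
  It is \emph{unambiguous} if no closed argument reduces both to some $\iota_0e$ and to some $\iota_1e'$.
\end{definition}

The \emph{standard reductions} are those that remove an introduction followed by the matching elimination \citep{prawitz65}.
I need two further kinds.
The \emph{detour rules} lead from an argument $d$ for $A$ to an argument $\up d$ for $B$, and from an argument $e$ for $B$ to an argument $\down e_A$ for $A$.
The \emph{detour reduction} is
\[
  \down{\up d}_A\step d\qquad\text{if $A$ is the conclusion of $d$.}
\]
It cancels a passage from $A$ to $B$ and straight back, and it is schematic in $A$ and $B$.
Below, $B$ is always $q$.
The \emph{induction rule} leads from $d$ for $A(0)$ and $e$ for $\forall x(A(x)\to A(sx))$ to $\mathrm{ind}_t(d,e)$ for $A(t)$.
Its reductions are
\[
  \mathrm{ind}_0(d,e)\step d,\qquad
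  \mathrm{ind}_{st}(d,e)\step e\,t\,\mathrm{ind}_t(d,e).
\]
Induction will serve only to show that certain sentences are \emph{not} logically valid.

\subsection{Negative formulas and pure terms}\label{sec:tools}
The \emph{negative} formulas are generated by
\[
  N ::= q \mid a\to N \mid N\to N \mid \forall vN\qquad\text{($a$ atomic).}
\]
Classical logic can be formulated with $\to$ and $\forall$ alone, with $q$ in the role of falsum.
For such a formula $\varphi$, let $\varphi^g$ result from replacing every atom $a$ other than $q$ with $\lnot\lnot a$.
Then $\varphi^g$ is negative, and it is equivalent to $\varphi$ in every classical structure in which $q$ is false.
The next lemma is the familiar G\"odel--Gentzen translation.

\begin{lemma}\label{lem:negative}
  If $N$ is negative, then $q\to N$ and $\lnot\lnot N\to N$ are derivable with the rules for $\to$ and $\forall$.
  If $\varphi$ is derivable classically with the help of some production rules and induction, then $\varphi^g$ is derivable with the same production rules, induction, and the rules for $\to$ and $\forall$.
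\end{lemma}
\begin{proof}
  The first claim follows by induction on $N$.
  For the second, translate the derivation step by step.
  Reductio is covered by the first claim, an atomic step $a_1,\dots,a_m/a$ yields a derivation of $a^g$ from $a_1^g,\dots,a_m^g$, and every other rule translates into itself.
\end{proof}

A \emph{pure term} is a term of the untyped $\lambda$-calculus, and $\code n$ is the pure numeral for $n$.

\begin{lemma}\label{lem:lambda}
  For every computable sequence $(M_n)$ of closed pure terms there is a closed pure term $F$ such that $F\code n$ $\beta$-reduces to $M_nF$ for all $n$.
\end{lemma}
\begin{proof}
  Kleene's enumerator is a closed term $E$ such that $E\code{\#M}$ $\beta$-reduces to $M$ for every closed $M$ with G\"odel number $\#M$ \citep[Theorem~8.1.6]{barendregt}.
  Computable functions are $\lambda$-definable, so there is a closed $G$ such that $G\code n$ reduces to $\code{\#M_n}$.
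  Turing's fixed point combinator gives an $F$ that reduces to $\lambda x.E(Gx)F$.
\end{proof}

\section{Proof-theoretic validity}\label{sec:validity}
Presentations of Prawitz's definition differ over which bases and which reductions they admit, and over whether bases may be extended.
I treat these choices as parameters.

\begin{definition}\label{def:setting}
  A \emph{setting} consists of the following.
  \begin{enumerate}[label=(\roman*)]
  \item A nonempty class $\Just$ of effective justifications, all containing the standard reductions.
    Every member must be included in a member that contains the detour and induction reductions, under some choice of names for their rules.
  \item A class of bases: the finite ones, the r.e.\ ones, or all.
    In the last case, the members of $\Just$ must be unambiguous.
  \item A choice between \emph{fixed} and \emph{extensible} bases.
  \end{enumerate}
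  A \emph{stage} is a pair $w=(S,J)$ of a base and a justification from these classes.
  Put $(S,J)\leq(S',J')$ if $J\subseteq J'$ and either $S'=S$ or, when bases are extensible, $S'$ adds rules to $S$ in the same language.
\end{definition}

For example, $\Just$ may consist of all effective justifications that contain the standard reductions, or of those among them that are given by finitely many computable operations, at most one for each rule.
With fixed r.e.\ bases, this is how I read \citet{prawitz73}.
At the other extreme, $\Just$ may admit only finite sets of rewrite schemes which, with formulas erased, form an orthogonal combinatory reduction system.
Such systems are confluent \citep{klop}, so these justifications are unambiguous.
They remain orthogonal when the detour and induction reductions are added under fresh names.

From now on, a setting is given.
Terms and arguments considered at a stage are in the language of its base, and $\red$ refers to its justification.

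\begin{definition}\label{def:validity}
  A closed argument $d$ for $A$ is \emph{valid at} $w=(S,J)$ under the following conditions.
  \begin{itemize}
  \item $A$ is atomic, and $d$ reduces to an $S$-derivation.
  \item $A$ is a conjunction, a disjunction or an existential sentence, and $d$ reduces to an argument that ends with an introduction and whose immediate subarguments are valid at $w$.
  \item $A$ is $B\to C$, and $d\red\lambda\as x.e$, where $e[e'/\as x]$ is valid at $w'$ whenever $w'\geq w$ and $e'$ is a closed argument for $B$ valid at $w'$.
  \item $A$ is $\forall vB$, and $d\red\Lambda v.e$, where $e[t/v]$ is valid at $w$ for every closed term $t$.
  \end{itemize}
  The argument is \emph{logically valid with} $J$ if it is in the language of $A$ and is valid at every stage $(S,J)$ whose language includes that of $A$.
  A sentence is \emph{logically valid} if it has an argument that is logically valid with some $J\in\Just$.
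\end{definition}

Open arguments need no separate treatment, since the validity of an argument from sentences $\Gamma$ to a sentence $A$ amounts to that of the corresponding argument for $\Gamma\to A$.
Four properties follow at once from the definition, the first by induction on the conclusion.
All arguments mentioned in them are closed.
\begin{enumerate}[label=(V\arabic*)]
\item What is valid at $w$ is valid at every $w'\geq w$.
\item If $d\red d'$ and $d'$ is valid at $w$, then so is $d$.
\item Applications of $\to$E and $\forall$E preserve validity at $w$.
\item $\lambda\as x.e$ is valid at $w$ if $e[e'/\as x]$ is valid at $w'$ for all $w'\geq w$ and all $e'$ valid at $w'$.
  Likewise, $\Lambda v.e$ is valid at $w$ if every $e[t/v]$ is.
\end{enumerate}

\begin{lemma}[Soundness]\label{lem:soundness}
  Take a derivation by the rules of minimal logic and of $S$.
  Replace its free variables with closed terms and its open assumptions with arguments valid at $(S,J)$.
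  The result is valid at $(S,J)$.
  If all closed terms are numerals and $J$ contains the induction reductions, the derivation may also use induction.
\end{lemma}
\begin{proof}
  By induction on the derivation, for all stages at once.
  The rules for $\to$ and $\forall$ are covered by (V1), (V3) and (V4).
  Atomic steps and the other introductions preserve validity by definition.
  For the other eliminations, reduce the major premiss to introduction form, apply a standard reduction and use (V2).
  For $\mathrm{ind}_{\bar n}$, use induction on $n$ with (V2) and (V3).
\end{proof}

\subsection{Search trees}\label{sec:trees}
Let $P_0$ and $P_1$ be binary predicates, and put
\[
  D := \forall z\forall u\,(P_0(z,u)\vee P_1(z,u)).
\]
Let $\Gamma$ be a list of $r$ negative sentences with no constants or function symbols other than $0$ and $s$.

\begin{definition}\label{def:effective}
  An \emph{effective model} of $\Gamma$ is a classical structure in which $\Gamma$ is true, $q$ is false, and the following holds.
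  For every element $c$ there is a computable $\alpha\colon\mathbb N\to\{0,1\}$ such that $P_{\alpha(n)}(c,\bar n)$ is true for all $n$.
\end{definition}

Nothing else about the structure is required to be computable.
My aim is to show that $D\to\Gamma\to q$ is logically valid if $\Gamma$ has no effective model.
I begin with a search tree of the kind used in completeness proofs for tableaux.

A \emph{clause} has the form
\[
  A_1,\dots,A_m\Rightarrow B_0\mid\dots\mid B_{n-1}\qquad(m,n\geq0).
\]
It comes with a list $\vec v$ of variables.
The free variables of its \emph{premisses} $A_i$ are among $\vec v$, and its \emph{alternatives} $B_j$ may also contain a reserved variable $y$.
The \emph{sentence} of the clause is
\[
  \forall\vec v\,(A_1\to\cdots\to A_m\to\forall y\lnot B_0\to\cdots\to\forall y\lnot B_{n-1}\to q).
\]
I use the following finitely many clauses.
Here $a$, $A\to B$ and $\forall vA$ range over the atomic, implicational and universal subformulas of members of $\Gamma$, and $\vec v$ lists all free variables of the clause other than $y$.
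\begin{enumerate}[label=(C\arabic*)]
\item $q\Rightarrow{}$ and $a,\lnot a\Rightarrow{}$, with no alternatives
\item $A\to B\Rightarrow\lnot A\mid B$
\item $\lnot(A\to B)\Rightarrow A$ and $\lnot(A\to B)\Rightarrow\lnot B$
\item $\forall vA\Rightarrow A$
\item $\lnot\forall vA\Rightarrow\lnot A[y/v]$
\item ${}\Rightarrow P_0(z,u)\mid P_1(z,u)$
\end{enumerate}
The sentence of each clause $\rho$ in (C1)--(C5) has a closed derivation $g_\rho$ by the rules for $\to$ and $\forall$.
This is immediate, except that the first clause of (C3) needs $q\to B$ and (C5) needs $\lnot\lnot A\to A$.
Lemma~\ref{lem:negative} supplies both, since these subformulas are negative.

Take new constants $b_1,b_2,\dots$, called \emph{parameters}.
A \emph{parameter term} is built from $0$ and parameters by $s$.
An \emph{instance} of a clause assigns parameter terms $\vec t$ to $\vec v$.
Fix an effective enumeration of all instances.

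The nodes of the \emph{search tree} are binary strings.
A node $\sigma$ of length $p$ carries a list $\Theta_\sigma$ of $r+p$ sentences, and the root $\varepsilon$ carries $\Gamma$.
The instance \emph{treated} at $\sigma$ is the first one that has its parameters among $b_1,\dots,b_p$, has its premisses in $\Theta_\sigma$, and was not treated at a proper initial segment of $\sigma$.
There always is one, thanks to (C6).
For each of its alternatives $B_j$ there is a child $\sigma j$, whose list is $\Theta_\sigma$ followed by $B_j[\vec t/\vec v,b_{p+1}/y]$.
The set of nodes is decidable, and all these data are computable from $\sigma$.

\begin{lemma}\label{lem:branch}
  Let $\Theta$ be the set of sentences on an infinite branch.
  Every instance with premisses in $\Theta$ is treated on the branch.
  In the structure whose elements are the parameter terms and whose true atoms are those in $\Theta$, $\Gamma$ is true and $q$ is false.
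\end{lemma}
\begin{proof}
  An instance with premisses in $\Theta$ is eligible from some node onwards until it is treated.
  Only finitely many instances precede it, and each is treated at most once.
  This proves the first claim.
  In particular, no instance of (C1) has its premisses in $\Theta$, since treating it would end the branch.
  So $q$ is false.

  Now let $A$ be an instance of a subformula of a member of $\Gamma$.
  By induction on $A$, if $A\in\Theta$ then $A$ is true, and if $\lnot A\in\Theta$ then $A$ is false.
  Atoms are covered by (C1), implications by (C2) and (C3), and universal sentences by (C4) and (C5).
\end{proof}

\subsection{The search as an argument}\label{sec:argument}
The search tree may well have infinite branches.
I now construct a finite argument that unfolds into it under the standard reductions and the detour reduction.

For arguments $d,e$ with conclusion $q$, and an assumption $\as x$ of $q$, put
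\[
  d\cdot e:=\down d_{q\to q}\,e,\qquad\hat\lambda\as x.d:=\up{\lambda\as x.d}.
\]
Both are arguments for $q$, and $(\hat\lambda\as x.d)\cdot e\red d[e/\as x]$.
Thus every pure term can be read as an argument for $q$, in such a way that its $\beta$-reductions are reductions of arguments.
Individual terms can be passed around too.
With $\as k$ an assumption of $\forall v\,q$, put
\[
  \tm t:=\up{\lambda\as k.\as k\,t},\qquad
  (\letin ve d):=\down e_{\lnot\forall v\,q}\,(\Lambda v.d).
\]
Then $(\letin v{\tm t}d)\red d[t/v]$.
In particular, $\mathrm{suc}:=\hat\lambda\as x.\,\letin v{\as x}\tm{sv}$ satisfies $\mathrm{suc}\cdot\tm t\red\tm{st}$.

Suppose that we are given an argument $g$ for the sentence of (C6), and take it as $g_\rho$ for that clause.
For each clause $\rho$, with variables $v_1,\dots,v_l$, define
\begin{multline*}
  c_\rho:=\hat\lambda\as u_1\dots\as u_l\,\as x_1\dots\as x_m\,\as k_0\dots\as k_{n-1}.\
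  \letin{v_1}{\as u_1}\cdots\letin{v_l}{\as u_l}\\
  g_\rho\,\vec v\,\down{\as x_1}_{A_1}\cdots\down{\as x_m}_{A_m}\,H_0\cdots H_{n-1},
\end{multline*}
where $H_j:=\Lambda y.\lambda\as z.\,\as k_j\cdot\tm y\cdot\up{\as z}$ and $\as z$ is an assumption of $B_j$.

Next comes the pure term that controls the search.
Let $\vec{\as c}$ be a list of variables consisting of $\as o$, $\as s$ and one $\as c_\rho$ for each clause.
For a parameter term $t$, define $t^\bullet$ by $0^\bullet=\as o$, $(st)^\bullet=\as s\,t^\bullet$ and $b_i^\bullet=\as u_i$.
Let $\sigma$ be a node of length $p$, and let $\vec{\as e}$ be the list
\[
  \as x_1,\dots,\as x_r,\ \as u_1,\as x_{r+1},\ \dots,\ \as u_p,\as x_{r+p}.
\]
Suppose that $\sigma$ treats the instance $\vec t$ of $\rho$, and that its premisses first occur at the positions $i_1,\dots,i_m$ of $\Theta_\sigma$.
Identifying strings with their codes, put
\[
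  M_\sigma:=\lambda\as f\,\vec{\as c}\,\vec{\as e}.\
  \as c_\rho\,t_1^\bullet\cdots t_l^\bullet\,\as x_{i_1}\cdots\as x_{i_m}\,
  R_0\cdots R_{n-1},\qquad
  R_j:=\as f\,\code{\sigma j}\,\vec{\as c}\,\vec{\as e}.
\]
For numbers that do not code nodes, let $M_\sigma$ be the identity.
Take $F$ as in Lemma~\ref{lem:lambda}.

An \emph{assignment} $\eta$ for $\sigma$ gives a closed term $b_i^\eta$ for each $i\leq p$ and, for each position $i$ of $\Theta_\sigma$, a closed argument $d_i$ for $A^\eta$, where $A$ is the sentence in that position.
Let $N(\sigma,\eta)$ be the argument obtained from $F\,\code\sigma\,\vec{\as c}\,\vec{\as e}$ by the substitution
\[
  \as o:=\tm0,\quad\as s:=\mathrm{suc},\quad\as c_\rho:=c_\rho,\quad
  \as u_i:=\tm{b_i^\eta},\quad\as x_i:=\up{d_i}.
\]
Under this substitution $t^\bullet$ reduces to $\tm{t^\eta}$.
Unfolding $F$ and then $c_\rho$, we get
\begin{equation}\label{eq:unfold}
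  N(\sigma,\eta)\red g_\rho\,t_1^\eta\cdots t_l^\eta\,d_{i_1}\cdots d_{i_m}\,L_0\cdots L_{n-1}.
\end{equation}
The detours around the $d_{i_k}$ disappear because the conclusion of $d_{i_k}$ is $A_k[\vec t^{\,\eta}/\vec v]$.
Each $L_j$ has the form $\Lambda y.\lambda\as z.N_j$, where
\begin{equation}\label{eq:child}
  N_j[t/y][e/\as z]=N(\sigma j,\,\eta+(t,e))
\end{equation}
and $\eta+(t,e)$ extends $\eta$ with $t$ for $b_{p+1}$ and $e$ for the new position.

It remains to say what is required of $g$.
The second case of the following definition is needed only in Section~\ref{sec:pragmatist}.

\begin{definition}\label{def:selector}
  A closed argument $g$ for the sentence of (C6) is a \emph{selector} at $w$ if there is a computable function $\chi$ from pairs of closed terms to $\{0,1\}$ such that, for each pair $t,t'$ and $i=\chi(t,t')$, one of the following holds:
  \begin{enumerate}[label=(\alph*)]
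  \item there is an argument $e$ for $P_i(t,t')$, valid at $w$, such that $g\,t\,t'L_0L_1\red L_i\,0\,e$ for all closed $L_0,L_1$;
  \item $g\,t\,t'L_0L_1$ is valid at $w$ for all closed $L_0,L_1$.
  \end{enumerate}
\end{definition}

\begin{lemma}\label{lem:main}
  Suppose that $\Gamma$ has no effective model, that the justification of $w$ contains the detour reduction, and that $g$ is a selector at $w$.
  If $\eta$ assigns arguments valid at $w$ to the members of $\Gamma$, then $N(\varepsilon,\eta)$ is valid at $w$.
\end{lemma}
\begin{proof}
  Suppose not.
  I construct a branch $\sigma_0,\sigma_1,\dots$, stages $w=w_0\leq w_1\leq\cdots$ and assignments $\eta=\eta_0\subseteq\eta_1\subseteq\cdots$ such that the arguments in $\eta_p$ are valid at $w_p$, while $N(\sigma_p,\eta_p)$ is not.
  Assume this for $p$.
  By (V2), the right-hand side of (\ref{eq:unfold}) is not valid at $w_p$.
  \begin{itemize}
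  \item Suppose that $\sigma_p$ treats an instance of (C1)--(C5).
    Then $g_\rho$ is valid by Lemma~\ref{lem:soundness}.
    By (V3), there must be a $j<n$ such that $L_j$ is not valid at $w_p$.
    By (V4) and (\ref{eq:child}), there are a closed term $t$, a stage $w_{p+1}\geq w_p$ and an argument $e$ valid at $w_{p+1}$ such that $N(\sigma_pj,\eta_p+(t,e))$ is not valid at $w_{p+1}$.
    Continue with this node and assignment.
    The earlier arguments remain valid by (V1).
  \item Suppose that $\sigma_p$ treats the instance $t,t'$ of (C6), and let $i=\chi(t^{\eta_p},t'^{\eta_p})$.
    Case (b) of Definition~\ref{def:selector} is excluded by (V1).
    So there is an $e$, valid at $w$ and hence at $w_p$, with
    \[
      N(\sigma_p,\eta_p)\red L_i\,0\,e\red N(\sigma_pi,\eta_p+(0,e)).
    \]
    By (V2), the last argument is not valid at $w_p$.
    Continue with it, and with $w_{p+1}=w_p$.
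  \end{itemize}
  Let $\eta_\infty$ be the union of the assignments, and consider the structure of Lemma~\ref{lem:branch}.
  For every element $t$ and every $n$, the instance $t,\bar n$ of (C6) is treated on the branch.
  So $P_{\alpha(n)}(t,\bar n)$ is true, where $\alpha(n)=\chi(t^{\eta_\infty},\bar n)$.
  The branch need not be computable, but $t^{\eta_\infty}$ is a single closed term, so $\alpha$ is computable.
  The structure is therefore an effective model of $\Gamma$, a contradiction.
\end{proof}

A \emph{substitution instance} of a sentence or an argument results from replacing predicate symbols, $q$ and $=$ included, with arbitrary formulas, and closing universally.

\begin{theorem}\label{thm:search}
  If $\Gamma$ has no effective model, then $D\to\Gamma\to q$ has an argument, built from the rules of minimal logic and the detour rules, that is logically valid with every $J\in\Just$ containing the detour reduction.
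  If the members of $\Just$ are unambiguous, the same holds for every substitution instance of this argument.
\end{theorem}
\begin{proof}
  With $\as h$ an assumption of $D$, put
  \[
    g:=\Lambda z.\Lambda u.\lambda\as k_0.\lambda\as k_1.\,
    \mathrm{case}(\as h\,z\,u;\ \as x.\,\as k_0\,0\,\as x;\ \as x.\,\as k_1\,0\,\as x).
  \]
  Form $N(\varepsilon,\eta)$ with this $g$ and with open assumptions of the members of $\Gamma$ in place of $d_1,\dots,d_r$.
  Then discharge these assumptions and $\as h$.
  By (V1), (V4) and Lemma~\ref{lem:main}, it suffices to show that $g[d/\as h]$ is a selector at $w$ whenever $d$ is an argument for $D$ valid at $w=(S,J')$.

  For closed $t,t'$, the argument $d\,t\,t'$ is valid, so it reduces to some $\iota_ie$ with $e$ valid at $w$.
  Any such $i$ satisfies case (a) of Definition~\ref{def:selector}, and we only have to compute one.
  If $J'$ is unambiguous, enumerate the reducts of $d\,t\,t'$ until one ends with an introduction, and take its side.
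  Otherwise $S$ is r.e., and we search for a reduct $\iota_i\delta$ in which $\delta$ is an $S$-derivation.
  Both searches are possible because $J'$ is effective, and both terminate.

  For a substitution instance, (V4) allows us to assume that any additional free variables have been replaced with closed terms.
  Keep the search tree of the original $\Gamma$, and let $A^\eta$ include the substitution for predicates.
  The $g_\rho$ remain derivations, and (\ref{eq:unfold}) and (\ref{eq:child}) persist because the reductions used are schematic.
  Neither the proof of Lemma~\ref{lem:main} nor the unambiguous case above assumes that the conclusion of any argument is atomic.
  So both apply unchanged.
\end{proof}

\subsection{Arithmetic}\label{sec:arithmetic}
For $i\in\{0,1\}$, let $\run(x,u)=i$ if machine $u$ on input $u$ halts within $x$ steps with output $i$.
In all other cases let $\run(x,u)=2$.
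Fix a finite sequence of primitive recursive definitions that includes addition, multiplication and $\run$.
Take a predicate $G_f$ for the graph of each function $f$ in the sequence, and write $T$ for $G_{\run}$.

The finite base $\Ar$ has these predicates, the symbols $0$, $s$, $q$, $=$, $<$, $P_0$, $P_1$, and a unary predicate $X$.
Its rules are the following.
\begin{enumerate}[label=(A\arabic*)]
\item Reflexivity, symmetry and transitivity of $=$; replacement of equals under $s$ and under every predicate; $sx=sy/x=y$; and $sx=0/q$.
\item The axiom $0<sx$, and the rules $x<y/sx<sy$, \ $sx<sy/x<y$ and $x<0/q$.
\item For an initial function $f$ with value $t$ at $\vec x$, the axiom $G_f(\vec x,t)$.
  For a composition, the rule
  \[
    G_{f_1}(\vec x,y_1),\dots,G_{f_k}(\vec x,y_k),G_{f_0}(\vec y,z)\,/\,G_f(\vec x,z).
  \]
  For a recursion, the rules $G_{f_0}(\vec x,z)/G_f(\vec x,0,z)$ and
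  \[
    G_f(\vec x,y,z),G_{f_1}(\vec x,y,z,z')\,/\,G_f(\vec x,sy,z').
  \]
\item $G_f(\vec x,z),G_f(\vec x,z')/z=z'$, for each $f$.
\item $T(z,u,0)/P_1(z,u)$ and $T(z,u,sv)/P_0(z,u)$.
\item $T(x,u,\bar\imath),P_i(z,u)/z<x$, for $i=0,1$.
\end{enumerate}
For $Y\subseteq\mathbb N$, let $\Std_Y$ be the standard structure in which $X$ denotes $Y$, $q$ is false, $P_1(z,u)$ means $\run(z,u)=0$, and $P_0(z,u)$ means $\run(z,u)\neq0$.
All the rules preserve truth in $\Std_Y$.
For (A6), note that $\run(x,u)=0$ and $\run(z,u)\neq0$ imply $z<x$, while $\run(x,u)=1$ and $\run(z,u)=0$ are incompatible.
Let $\Ar_Y$ be $\Ar$ with the axioms $X(\bar n)$ for $n\in Y$.
The closed atoms derivable in $\Ar_Y$ are exactly those true in $\Std_Y$.

Let $K$ be the finite list consisting of $\forall\vec x(a_1\to\cdots\to a_m\to a)$ for each rule $a_1,\dots,a_m/a$ of $\Ar$, together with
\begin{equation}\label{eq:order}
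  \forall x\forall z\,(z<sx\to\lnot(z<x)\to z=x).
\end{equation}

\begin{lemma}\label{lem:axioms}
  If $J$ contains the induction reductions, then $D$ and all members of $K^g$ have arguments valid at any stage $(\Ar_Y,J)$.
\end{lemma}
\begin{proof}
  Following the definition of $f$, we derive $\forall\vec x\exists z\,G_f(\vec x,z)$ from (A3) in minimal logic with induction.
  Induction on $v$ and (A5) give $T(z,u,v)\to P_0(z,u)\vee P_1(z,u)$.
  This yields $D$.

  Every member of $K$ is derivable classically from the rules of $\Ar$ with induction.
  Only (\ref{eq:order}) needs comment.
  Use induction on $x$, and distinguish by a side induction whether $z$ is $0$ or a successor.
  If $z$ is $0$, use $0=0$ in the base case and $0<sx$ in the induction step.
  If $z$ is $sz'$, cancel an $s$ on both sides by (A2).
  In the base case this gives $z'<0$ and hence $q$.
  In the induction step, apply the hypothesis to $z'$ and restore the $s$.
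  Now apply Lemmas~\ref{lem:negative} and~\ref{lem:soundness}.
\end{proof}

An \emph{arithmetical} sentence is one built by $\to$ and $\forall$ from atoms in $q$, $=$, $G_+$, $G_\times$ and $X$, with terms in $0$ and $s$.
Every sentence of ordinary arithmetic can be put effectively into this form, without $X$.
The next lemma is a form of Tennenbaum's argument.

\begin{lemma}\label{lem:standard}
  Every effective model of $K^g$ satisfies the same arithmetical sentences as some $\Std_Y$.
\end{lemma}
\begin{proof}
  The model satisfies $K$, and hence every atom derivable in $\Ar$.
  Let $c$ be an element, let $\alpha$ be as in Definition~\ref{def:effective}, and let machine $n$ compute $\alpha$.
  Put $i=\alpha(n)$.
  Then $\run(m,n)=i$ for some $m$, so $T(\bar m,\bar n,\bar\imath)$ holds.
  Since $P_i(c,\bar n)$ holds as well, (A6) gives $c<\bar m$.
  By (\ref{eq:order}) and the falsity of $c<0$, we have $c=\bar k$ for some $k<m$.

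  By (A1), $=$ is a congruence that relates no two distinct numerals.
  By (A3) and (A4), each $G_f$ holds of numerals just when it does in the standard structure.
  So the quotient by $=$ agrees with some $\Std_Y$ on the arithmetical vocabulary.
\end{proof}

\subsection{The extent of logical validity}\label{sec:extent}
For an arithmetical sentence $\varphi$, put
\[
  \varphi^*:=D\to K^g\to\varphi^g.
\]
This sentence contains neither $\bot$ nor $\exists$, and just one $\vee$.

\begin{lemma}\label{lem:truth}
  If $\varphi$ is true in every $\Std_Y$, then the conclusions of Theorem~\ref{thm:search} hold for $\varphi^*$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:standard}, the list $K^g,\lnot\varphi^g$ has no effective model.
  Theorem~\ref{thm:search} gives an argument for $D\to K^g\to\lnot\lnot\varphi^g$.
  From this sentence $\varphi^*$ is derivable by Lemma~\ref{lem:negative}, and Lemma~\ref{lem:soundness} applies to the derivation and to its substitution instances.
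\end{proof}

\begin{theorem}[Failure of Prawitz's Conjecture]\label{thm:conjecture}
  In every setting, there is a logically valid sentence that is not derivable even in classical logic.
  Its argument needs only the standard reductions and the detour reduction.
  If the members of $\Just$ are unambiguous, all its substitution instances are logically valid too.
\end{theorem}
\begin{proof}
  Let $\varphi$ be $X(0)\to\forall x(X(x)\to X(sx))\to\forall xX(x)$.
  Lemma~\ref{lem:truth} applies to it.
  But $\varphi^*$ is false in a proper elementary extension of $\Std_\emptyset$ in which $X$ is reinterpreted as the set of standard numbers.
\end{proof}

The conjecture is not saved by restricting it to classically derivable sentences.
For propositional letters $p$ and $p'$, the sentence $\varphi^*\vee(p\vee(p\to p'))$ is logically valid and classically derivable.
By the disjunction property, it is not derivable intuitionistically.

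\begin{theorem}[Non-Axiomatisability]\label{thm:main}
  In every setting, an arithmetical sentence $\varphi$ without $X$ is true if, and only if, $\varphi^*$ is logically valid.
  Hence the set of logically valid sentences is not arithmetical, and in particular not r.e.
  If the members of $\Just$ are unambiguous, the same holds for the set of sentences all of whose substitution instances are logically valid.
\end{theorem}
\begin{proof}
  If $\varphi$ is true, use Lemma~\ref{lem:truth}.
  Suppose that $\varphi$ is false and that $\varphi^*$ has an argument logically valid with $J$.
  Extend $J$ to a $J'\in\Just$ with the detour and induction reductions, and let $w=(\Ar,J')$.
  By (V1), $\varphi^*$ has an argument valid at $w$.
  So has $(\lnot\varphi)^*$, by Lemma~\ref{lem:truth}.
  By Lemma~\ref{lem:axioms} and (V3), there are arguments valid at $w$ for $\varphi^g$ and for $\lnot\varphi^g$, and therefore for $q$.
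  But $q$ is not derivable in $\Ar$.

  Thus $\varphi\mapsto\varphi^*$ reduces true arithmetic to each of the sets in question.
  By Tarski's theorem, they are not arithmetical.
\end{proof}

For an upper bound, the class $\Just$ must itself be reasonably simple.
The examples given after Definition~\ref{def:setting} all satisfy the hypothesis of the next theorem.

\begin{theorem}[Complexity]\label{thm:complexity}
  Suppose that the set of r.e.\ indices of members of $\Just$ is arithmetical.
  \begin{enumerate}[label=(\roman*)]
  \item In a setting with finite or r.e.\ bases, fixed or extensible, logical validity is many-one equivalent to true arithmetic.
  \item In a setting with arbitrary fixed bases, logical validity is $\Pi^1_1$-complete.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (i) Stages are coded by numbers, and both $\leq$ and $\red$ are arithmetical.
  By recursion on a formula $A$, Definition~\ref{def:validity} effectively yields a formula of arithmetic which says that a given argument for a given closed instance of $A$ is valid at a given stage.
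  Logical validity adds only number quantifiers.
  The converse reduction is Theorem~\ref{thm:main}.

  (ii) Since the base never changes, the same recursion yields a formula of arithmetic with $S$ as a set parameter.
  Logical validity then has the form ``there are $d$ and $J$ such that for all $S$, \dots'', where $d$ and $J$ are coded by numbers.
  This is $\Pi^1_1$, uniformly in the sentence.

  The arithmetical sentences true in every $\Std_Y$ form a $\Pi^1_1$-complete set.
  By Lemma~\ref{lem:truth}, it therefore suffices to show that $\varphi$ is true in $\Std_Y$ whenever $\varphi^*$ is logically valid.
  In that case, (V1), (V3) and Lemma~\ref{lem:axioms} give an argument for $\varphi^g$ valid at some stage $(\Ar_Y,J')$.

  Let $e_q$ be any closed argument for $q$, and for negative formulas put $e_{B\to A}=\lambda\as x.e_A$ and $e_{\forall vA}=\Lambda v.e_A$.
  I claim that the following holds for every negative sentence $A$, at all stages with base $\Ar_Y$: if $A$ is true in $\Std_Y$ then $e_A$ is valid, and if $A$ is false then no argument for $A$ is valid.
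  The claim shows that $\varphi^g$, and so $\varphi$, is true.

  The proof is by induction on the number of logical constants in $A$.
  The sentence $q$ is false and underivable.
  Consider $B\to A$.
  Whether $B$ is atomic or negative, it has a valid argument just when it is true.
  If $B\to A$ is true, then either $B$ has no valid argument at any later stage or $e_A$ is valid at all of them, and (V4) applies.
  If it is false, a valid argument for it would yield one for the false sentence $A$, by (V3).
  The case of $\forall vA$ follows from (V3) and (V4), because the closed terms are the numerals.
\end{proof}

\begin{remark}\label{rmk:variants}
  The proofs so far are unchanged if bases must be consistent, or must contain the rules $\bot/a$, or may contain rules of higher level.
  Theorem~\ref{thm:search} never looks inside an $S$-derivation, and the lower bounds need only that the bases $\Ar$, or $\Ar_Y$, are admitted.
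  These do not derive $\bot$, so the rules $\bot/a$ can be added to them without effect.
\end{remark}

\subsection{Validity based on elimination rules}\label{sec:pragmatist}
The disjunction in $D$ makes it tempting to blame the introduction clause for $\vee$, and to expect that a pragmatist definition will fare better.
For definitions that explain open arguments by their closed instances, along the lines of \citet{prawitz07} and \citet{psh15}, this is not so.
I need only the clauses for $\to$ and $\forall$, so the treatment of the other constants is immaterial.

\begin{definition}\label{def:evalid}
  A closed argument $d$ for an atom is \emph{E-valid} at $w=(S,J)$ if it reduces to an $S$-derivation.
  One for $B\to C$ is E-valid at $w$ if $d\,e$ is E-valid at $w'$ whenever $w'\geq w$ and $e$ is an argument for $B$ that is E-valid at $w'$.
  One for $\forall vB$ is E-valid at $w$ if $d\,t$ is E-valid at $w$ for every closed term $t$.
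  Logical E-validity is defined as in Definition~\ref{def:validity}.
\end{definition}

E-validity satisfies (V1)--(V4).
The first two follow by induction on the conclusion, (V3) holds by definition, and (V4) follows from (V2) and the standard reductions.
Hence Lemma~\ref{lem:soundness}, restricted to $\to$, $\forall$, atomic steps and induction, holds for E-validity.
So does Lemma~\ref{lem:main}, whose proof uses nothing else.

Replace $D$ with the negative sentence
\[
  D^-:=\forall z\forall u\,(\lnot P_0(z,u)\to\lnot P_1(z,u)\to q),
\]
and put $\varphi^\dagger:=D^-\to K^g\to\varphi^g$.
To extract a choice from $D^-$, I add atomic rules for a moment and then look at how they were used.
Devices of this kind occur in \citep{sandqvist09,piecha15,piccolomini}, and \citet{oliveira} recovers disjunctions in a similar way.

The \emph{inspection rule} leads from arguments $d$, $e_0$, $e_1$ for $q$, $\lnot a_0$, $\lnot a_1$ to an argument $\mathrm{insp}(d,e_0,e_1)$ for $q$.
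Its reduction applies when $a_0$ and $a_1$ are distinct closed atoms and $d$ is closed and consists of atomic steps.
If neither atom occurs in $d$, the reduct is $d$.
Otherwise, let $d'$ be the leftmost of the minimal subarguments of $d$ that have one of the two atoms as conclusion.
If this conclusion is $a_i$, the reduct is $e_i\,d'$.
This is a computable operation, and it does not depend on the base.

\begin{theorem}[Non-Axiomatisability without Disjunction]\label{thm:pragmatist}
  Consider a setting with finite or r.e.\ extensible bases, in which every member of $\Just$ is included in one that contains the inspection reduction.
  For an arithmetical sentence $\varphi$ without $X$, the following are equivalent: $\varphi$ is true; $\varphi^\dagger$ is logically valid; $\varphi^\dagger$ is logically E-valid.
  So neither notion is arithmetical, even for sentences in $\to$ and $\forall$ alone.
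\end{theorem}
\begin{proof}
  Read ``valid'' in either sense throughout.
  Let $j_i(z,u)$ be the argument for $\lnot P_i(z,u)$ that passes from $P_i(z,u)$ to $q$ by an atomic step and then discharges its assumption.
  With $\as h$ an assumption of $D^-$, put
  \[
    g:=\Lambda z.\Lambda u.\lambda\as k_0.\lambda\as k_1.\,
    \mathrm{insp}\bigl(\as h\,z\,u\,j_0(z,u)\,j_1(z,u),\ \as k_0\,0,\ \as k_1\,0\bigr).
  \]
  Let $d$ be an argument for $D^-$ valid at $w=(S,J)$, where $J$ contains the inspection reduction.
  I show that $g[d/\as h]$ is a selector at $w$.

  Given closed $t,t'$, let $S'$ be $S$ with the rules $P_0(t,t')/q$ and $P_1(t,t')/q$.
  Then $(S',J)\geq w$, and both $j_i(t,t')$ are valid at $(S',J)$.
  So $d\,t\,t'\,j_0(t,t')\,j_1(t,t')$ reduces, by $J$, to an $S'$-derivation $\delta$.
  As $S$ and $J$ are r.e., such a $\delta$ can be computed from $t$ and $t'$.
  If neither $P_i(t,t')$ occurs in $\delta$, then $\delta$ is an $S$-derivation and case (b) of Definition~\ref{def:selector} holds; put $\chi(t,t')=0$.
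  Otherwise the inspection reduction picks a subargument $\delta'$ with conclusion $P_i(t,t')$.
  By minimality, $\delta'$ uses neither new rule.
  So it is an $S$-derivation, and case (a) holds with $\chi(t,t')=i$.

  With this selector, the proofs of Theorem~\ref{thm:search} and Lemma~\ref{lem:truth} show that, for true $\varphi$, the sentence $\varphi^\dagger$ has an argument that is logically valid with every $J\in\Just$ containing the detour and inspection reductions.

  For the converse, the proof of Lemma~\ref{lem:axioms} shows that $D^-$ and the members of $K$ are derivable classically from $\Ar$ with induction.
  Moreover, $(D^-)^g$ yields $D^-$, because $\lnot a$ yields $\lnot\lnot\lnot a$.
  By Lemma~\ref{lem:negative}, $D^-$ and the members of $K^g$ are thus derivable from $\Ar$ with induction and the rules for $\to$ and $\forall$.
  So they have valid arguments at $(\Ar,J')$ once $J'$ contains the induction reductions.
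  Now argue as for Theorem~\ref{thm:main}, with a $J'$ that also contains the inspection reduction.
\end{proof}

\section{A counterexample by hand}\label{sec:example}
Two features of the general construction may raise suspicion.
The detour rules are not valid taken singly, although the arguments built with them are.
And the proof of Lemma~\ref{lem:main} is classical.
The following small case, which is Kleene's tree in the form of an inference, shows that the failure of the conjecture depends on neither.

\begin{example}\label{exp:kleene}
  Admit r.e.\ bases and all effective justifications that contain the standard reductions.
  Let $\Delta$ consist of the members of $K$ that express (A3), together with
  \[
    \forall u\,(Q_0(u)\vee Q_1(u)),\qquad
    \forall x\forall u\,(T(x,u,\bar\imath)\to Q_i(u)\to q)\quad(i=0,1).
  \]
  Classically, $q$ does not follow from $\Delta$.
  To see this, take the standard structure, let $Q_1(u)$ mean that machine $u$ on input $u$ outputs $0$, and let $Q_0$ be the complement of $Q_1$.

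  For a binary string $\sigma$ of length $n$, let $I_\sigma$ be the inference
  \[
    \frac{\Delta\qquad Q_{\sigma(0)}(\bar0)\quad\cdots\quad Q_{\sigma(n-1)}(\overline{n-1})}{q}.
  \]
  These inferences form a decidable rule, to which I assign the following reduction.
  If $\run(n,k)=\sigma(k)$ for some $k<n$, take the least such $k$.
  Then $T(\bar n,\bar k,\overline{\sigma(k)})$, and with it $q$, is derivable from the premisses in minimal logic, and $I_\sigma$ is replaced with that derivation.
  Otherwise $I_\sigma$ is replaced with an application of $\vee$E to $Q_0(\bar n)\vee Q_1(\bar n)$, with $I_{\sigma0}$ and $I_{\sigma1}$ in the two branches.
  The operation is computable.
  It consults neither the base nor the arguments for the premisses.

  Suppose that valid arguments for $\Delta$ are supplied at some stage, and let $d$ be the one for the disjunctive premiss.
  As in Theorem~\ref{thm:search}, there is a computable $\alpha$ such that each $d\,\bar n$ reduces to $\iota_{\alpha(n)}e_n$ with $e_n$ valid.
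  Let machine $k$ compute $\alpha$, and choose $n>k$ with $\run(n,k)=\alpha(k)$.
  Reduce $I_\varepsilon$ along $\alpha$.
  At length $n$, if not before, we reach a derivation of $q$ from premisses that have valid arguments.
  So the inference from $\Delta$ to $q$ is logically valid.
  The same reasoning applies to each $I_\sigma$, after changing the first values of $\alpha$ to those of $\sigma$.
\end{example}

\section{Discussion}\label{sec:discussion}
In Prawitz's definition an assumption stands for a closed valid argument, and such an argument is an effective method.
To assume $\forall u(Q_0(u)\vee Q_1(u))$ is therefore to assume more than the elimination rules can extract from it, namely that the choice between the disjuncts is computable.
The results above measure this surplus.
It suffices to pin down the natural numbers by finitely many premisses.

This also marks the limits of the results.
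They do not cover definitions that drop effectiveness, as in \citep{psh06}, or that leave the notion of a method informal.
Indeed, \citet{constable} prove completeness for a related notion of uniform evidence with the help of the fan theorem, which Kleene's tree refutes for computable sequences.
Closure under substitution was obtained only for unambiguous justifications.
I have not considered extensions of a base that add new individual terms, and Theorem~\ref{thm:pragmatist} depends on bases being made of production rules, unlike those of \citep{sandqvist15,gheorghiupym}.

Nor do the results touch Dummett's pragmatist procedure as reconstructed by \citet{oliveira}, in which assumptions are not placeholders for closed arguments.
Oliveira presents that feature as a philosophical departure from the other elimination-based definitions.
Theorem~\ref{thm:pragmatist} gives a mathematical reason to take it seriously: exchanging introductions for eliminations is not, by itself, enough to make validity axiomatisable.

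\end{document}
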